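# Level two modular forms for the lattice II₂,₁₀ and a Kummer variety

Claude

*Autonomous unpublished manuscript*

## Introduction

Igusa's "Fundamental Lemma" [Ig] describes certain rings of Siegel modular forms as normalizations of rings of theta constants. For orthogonal groups, Borcherds' additive lifts [Bo1] can take the place of the theta constants. Kondo [Ko] used them in this way for the moduli space of marked Enriques surfaces.

Freitag and Salvati Manni [FS1] treated the level two group of the even unimodular lattice of signature $(2,10)$. They showed that the 715-dimensional space of additive lifts of weight 4 maps the Baily–Borel compactification finitely and birationally onto its image. Hence the forms of weight divisible by 4 are the normalization of the ring generated by these lifts. They also obtained a finite map to an explicit intersection of quadrics.

Their proof follows Kondo's and studies the interior points defined by sublattices of type $A_2$. It uses Nikulin's theory of embeddings and explicit separation lemmas in $\mathbb F_2^{12}$. It also identifies 2079 Borcherds products with additive lifts, by an induction resting on theorems of Kneser and Bruinier and on the structure of a ring of Hermitian modular forms. For the absence of interior base points it refers to [Ko].

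We give a proof that needs none of this. It has three ingredients.

1. The 2079 products are the differences $G\circ\sigma-G$, where $G$ is the invariant lift and $\sigma$ is the reflection in a vector of norm $-4$. Their zeros are then visible.
2. One short lemma on common zeros excludes base points. It also shows that a general boundary point is alone in its fibre.
3. At such a point the first Fourier–Jacobi coefficients are the second order theta functions of an abelian variety. These embed the Kummer variety, and this forces the degree to be one.

The result is Theorem 6.3. It is slightly stronger than that of [FS1], since the 714-dimensional subspace already suffices. From outside we use standard facts about lattices and the Baily–Borel compactification, Borcherds' two lifting theorems, and the classical embedding of Kummer varieties.

Several ideas are borrowed. The star forms, the determination of divisors by comparing weights, and the derivation of the quadratic relations from divisors come from [AF], [Ko] and [FS1]. The 2079 products are copies of Borcherds' Enriques form [Bo2], which was expressed as an additive lift in [FS1] and, in another model, in [Gr]. That $G(2Z)$ is an additive lift is observed at the end of [FS1]. In the Siegel case, Kummer varieties are well known to appear at the boundary; see [vG] and [Kh]. The realization of the lifts as theta series in [FS2] is related, but we do not use it.

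## 1. Lattices and cusps

Write
$$\Lambda=\mathrm{II}_{2,10}=U\oplus U\oplus E,\qquad E=-E_8,\qquad q(a)=(a,a)/2 .$$
The two hyperbolic planes have standard bases $e_1,f_1$ and $e_2,f_2$. The sum of the last two summands is denoted by $\Lambda_0$. The norm of $a$ is $(a,a)$, and a *root* is a vector of norm $-2$.

The space $V=\Lambda/2\Lambda$ carries the form $q \bmod 2$ and has 2079 non-zero isotropic vectors. A subspace is called isotropic if $q$ vanishes on it. We use the same letter for a vector and its class. Let $J\subset V$ be the isotropic plane spanned by $e_1,e_2$, so that $J^\perp=J\oplus E/2E$.

We need three facts about $E_8$ [CS]. It is orthogonally indecomposable, the map $\mathrm O(E)\to \mathrm O(E/2E)$ is onto, and each non-zero isotropic class of $E/2E$ contains a vector of norm $-4$.

Let $\tilde{\mathcal H}$ be a component of $\{x\in\Lambda\otimes\mathbb C;\ q(x)=0,\ (x,\bar x)>0\}$, and let $\mathcal H$ be its image in projective space. Let $\Gamma=\mathrm O^+(\Lambda)$ be the stabilizer of $\tilde{\mathcal H}$ in $\mathrm O(\Lambda)$, and $\Gamma[2]$ the kernel of its action on $V$.

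The group $\Gamma$ is transitive on primitive isotropic vectors and on primitive isotropic planes, because these split off $U$ and $U\oplus U$ respectively. For isotropic $a\in\Lambda$ and $y\in\Lambda\cap a^\perp$ it contains the Eichler transformation
$$T_{a,y}(w)=w+(w,a)y-(w,y)a-q(y)(w,a)a .$$

**1.1 Lemma.** *a) $\Gamma$ is transitive on the non-zero isotropic vectors of $V$.*

*b) An element $g\in\Gamma$ with $gJ=J$ is congruent mod 2 to an element of $\Gamma$ which preserves $\mathbb Ze_1+\mathbb Ze_2$.*

*Proof.* a) An isotropic $u\in V$ with $(u,e_1)=1$ is the class of $T_{e_1,y}f_1=f_1+y-q(y)e_1$ for some $y\in\Lambda_0$. So it contains a primitive isotropic vector. The same holds with $f_1,e_2$ or $f_2$ in place of $e_1$. In the remaining case $u\in E/2E$, and a suitable $T_{e_1,y}$ moves $u$ to $u+e_1$, which has product 1 with $f_1$.

b) We multiply $g$ by elements preserving $\mathbb Ze_1+\mathbb Ze_2$. The group $\mathrm{SL}(2,\mathbb Z)$ acts on this plane and dually on $\mathbb Zf_1+\mathbb Zf_2$. Using it, we make $g$ fix $e_1,e_2$ mod 2. Then $gf_1\equiv T_{e_1,y}f_1$ with $y\in\mathbb Ze_2+E$, so we can make $g$ fix $f_1$ too. Next $gf_2\equiv T_{e_2,y}f_2$ with $y\in E$, so we can make it fix $f_2$. What remains lies in $\mathrm O(E/2E)$ and lifts to $\mathrm O(E)$. ∎

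A modular form of weight $k$ is an invariant holomorphic function on $\tilde{\mathcal H}$, homogeneous of degree $-k$. Forms of weight 0 are constant, even with a character of finite order. Put
$$A=\bigoplus_{r\ge0}[\Gamma[2],4r],$$
where $[\Gamma[2],k]$ is the space of forms of weight $k$ for $\Gamma[2]$. This is a finitely generated normal domain, and $X=\operatorname{proj}A$ is the Baily–Borel compactification of $\mathcal H/\Gamma[2]$ [BB].

The boundary of $X$ is the union of the closures of finitely many curves. These correspond to the $\Gamma[2]$-orbits of primitive isotropic planes. Let $\mathcal C$ be the curve belonging to $\mathbb Ze_1+\mathbb Ze_2$. Every boundary curve is $g\mathcal C$ for some $g\in\Gamma$, and by 1.1 b)
$$g\mathcal C\ne\mathcal C\ \Longrightarrow\ gJ\ne J.\tag{1}$$

### Coordinates near the boundary

We write $F(Z)$ for $F(f_1+Z-q(Z)e_1)$, where
$$Z=\omega e_2+\tau f_2+z,\quad z\in E\otimes\mathbb C,\quad \operatorname{Im}\tau>0,\quad \operatorname{Im}\tau\operatorname{Im}\omega+q(\operatorname{Im}z)>0 .$$
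For $y\in\Lambda_0$ the transformation $T_{e_1,y}$ acts by $Z\mapsto Z+y$. With $t=\exp(\pi i\omega)$, forms for $\Gamma[2]$ become holomorphic functions on
$$\mathcal D=\{(\tau,z,t);\ \operatorname{Im}\tau>0,\ |t|<\exp(\pi q(\operatorname{Im}z)/\operatorname{Im}\tau)\}.$$
The value at $t=0$ depends only on $\tau$ and is called the *boundary function*. It is an elliptic modular form of the same weight for $\mathrm{SL}(2,\mathbb Z)[2]$.

There is a natural continuous map $\rho:\mathcal D\to X$, which sends $(\tau,z,0)$ to a point $p(\tau)\in\mathcal C$. The map $p$ extends to a surjection from $\overline{\mathbb H/\mathrm{SL}(2,\mathbb Z)[2]}\cong P^1$ onto $\overline{\mathcal C}$. We use the standard description of the topology of $X$ by Siegel sets [BB]:

(T) *A sequence of interior points converging to $p(\tau_0)$ has preimages $(\tau_n,z_n,t_n)\in\mathcal D$ with $\tau_n\to\tau_0$, $z_n$ bounded and $t_n\to0$.*

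For $y\in E$, the elements $T_{e_1,2y}$, $T_{e_2,2y}$ and $1_{U\oplus U}\oplus(-1_E)$ belong to $\Gamma[2]$. They act on $\mathcal D$, fix $\tau$ and preserve the locus $t=0$. Their effect on $z$ is
$$z\mapsto z+2y,\qquad z\mapsto z+2\tau y,\qquad z\mapsto -z .\tag{2}$$

## 2. Additive lifts

The lattice $\sqrt2\Lambda$ has discriminant group $V$ and discriminant kernel $\Gamma[2]$. An invariant of its Weil representation is a function $C:V\to\mathbb C$ which is supported on the isotropic vectors and satisfies
$$64\,C(u)=\sum_{u'\in V}(-1)^{(u,u')}C(u').$$
The characteristic function $\chi_I$ of a maximal isotropic subspace $I$ is an example.

Borcherds' theorem [Bo1, Theorem 14.3] gives a linear map $C\mapsto F_C\in[\Gamma[2],4]$ with $F_C\circ g=F_{C\circ g}$ for $g\in\Gamma$. After multiplication by a fixed constant, its Fourier expansion is
$$F_C(Z)=C(0)+15\,C(e_1)+240\sum_{\lambda}\sum_{n\ge1}n^3\bigl(C(\lambda)+(-1)^nC(\lambda+e_1)\bigr)\exp\bigl(\pi i n(\lambda,Z)\bigr).\tag{3}$$
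Here and below $\lambda=ae_2+bf_2+r$ runs through the non-zero isotropic vectors of $\Lambda_0$ with $a,b\ge0$. Thus $(\lambda,Z)=a\tau+b\omega+(r,z)$. The constant term is Borcherds' sum of Bernoulli polynomials, evaluated with $B_4(1)=-1/30$ and $B_4(1/2)=7/240$.

By 1.1 a), every non-zero isotropic $u\in V$ has the form $ge_1$. The constant term of $F_C\circ g$ is $C(0)+15C(u)$. We call it the *value of $F_C$ at the cusp $u$*.

If all these values vanish, then $64C(0)=\sum C(u)=(1-2079/15)C(0)$, and so $C=0$. Hence the lift is injective. The Weil representation factors through $S_3$, with traces $4096$, $64$, $1$ on the elements of order $1,2,3$. So the space $W$ of all lifts has dimension $(4096+3\cdot 64+2)/6=715$.

Write $F_I$ for the lift of $\chi_I$. Let $W_0\subset W$ be the span of the differences $F_I-F_{I'}$. It is stable under $\Gamma$, and its elements are lifts of functions with $C(0)=0$. (The $\chi_I$ span all invariants, see [Bi], so $W_0$ is the 714-dimensional space of [FS1]. We shall not need this.)

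**2.1 Lemma.** *Let $C(0)=0$. The boundary function of $F_C$ is zero if and only if $C$ vanishes on $J$. The space $W_0$ has no common zero on the boundary of $X$, and it embeds $\overline{\mathbb H/\mathrm{SL}(2,\mathbb Z)[2]}$ as a conic.*

*Proof.* The boundary function consists of the terms of (3) with $b=0$ and hence $r=0$. So it depends only on $C|_J$. Its first three coefficients are
$$15C(e_1),\qquad 240\bigl(C(e_2)-C(e_1+e_2)\bigr),\qquad 240\bigl(8C(e_2)+8C(e_1+e_2)-C(e_1)\bigr),$$
and they determine $C|_J$.

Let $I_0\subset E/2E$ be maximal isotropic. Its sums with $\langle f_1,f_2\rangle$, $\langle e_1,f_2\rangle$, $\langle f_1,e_2\rangle$ and $J$ meet $J$ in $0$, $\langle e_1\rangle$, $\langle e_2\rangle$ and $J$. Therefore the boundary functions of $W_0$ span a space of dimension 3. This is the full space of forms of weight 4 for $\mathrm{SL}(2,\mathbb Z)[2]$, that is, the space of sections of $\mathcal O(2)$ on $P^1$. The other boundary curves are translates of $\mathcal C$. ∎

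**2.2 Lemma.** *For each $\mu\in E/2E$ there is a form $\Theta_\mu\in W_0$ with*
$$\Theta_\mu=t\,\theta_\mu(\tau,z)+O(t^2),\qquad \theta_\mu(\tau,z)=\sum_{r\in\mu}\exp\bigl(\pi i(-q(r)\tau+(r,z))\bigr).$$

*Proof.* The vectors $-q(r)e_2+f_2+r$ with $r\in\mu$ all lie in one non-zero isotropic class $\kappa\in\Lambda_0/2\Lambda_0$. Choose maximal isotropic spaces $I\ni\kappa,f_1$ and $I'\ni e_1$. Then $C=\chi_I-\chi_{I'}$ satisfies $C(\kappa)-C(\kappa+e_1)=1$.

Averaging $(-1)^{(\kappa,y)}F_C(Z+y)$ over $y\in\Lambda_0/2\Lambda_0$ selects the terms of (3) with $n\lambda\equiv\kappa$. Hence $W_0$ contains
$$\Theta_\mu(Z)=\sum_{\lambda\equiv\kappa}\ \sum_{n\text{ odd}}n^3\exp\bigl(\pi in(\lambda,Z)\bigr).$$
All these $\lambda$ have odd $b$, and the terms with $n=b=1$ sum to $t\theta_\mu$. ∎

Now put
$$G(Z)=1+240\sum_\lambda\sum_{n\ge1}n^3\exp\bigl(2\pi in(\lambda,Z)\bigr),\qquad \Phi(Z)=16\,G(2Z)-G(Z).$$

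**2.3 Lemma.** *Both $G$ and $\Phi$ are linear combinations of the $F_I$, and $G$ is invariant under $\Gamma$.*

*Proof.* Suppose that $C$ has a constant value $c$ on the isotropic vectors of $e_1^\perp\setminus\{0,e_1\}$. In (3), the terms with $\lambda\notin2\Lambda_0$ survive only for even $n$, and they give $16c\,(G(Z)-G(2Z))$. The remaining terms, with the constant, give $C(0)G(Z)+C(e_1)\Phi(Z)$. Thus
$$F_C=(C(0)+15c)\,G+(C(e_1)-c)\,\Phi .$$
By Witt's theorem this applies to $\sum_I\chi_I$ and to $\sum_{I\ni e_1}\chi_I$. The first is $\Gamma$-invariant and has $C(e_1)=c$, so it lifts to a positive multiple of $G$. The second has $C(e_1)>c$. ∎

## 3. Two families of Borcherds products

We use the multiplicative lift [Bo1, Theorem 13.3] only for $\Lambda$ itself. Let $\sum c(n)\exp(2\pi in\tau)$ be a weakly holomorphic form of weight $-4$ for $\mathrm{SL}(2,\mathbb Z)$ with integral coefficients. Then there is a meromorphic modular form for $\Gamma$ of weight $c(0)/2$, with a character of finite order, whose divisor is supported on hyperplanes $v^\perp$. Its order along $v^\perp$, for $v$ primitive of negative norm, is $\sum_{m\ge1}c(m^2q(v))$.

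The inputs
$$E_4^2/\Delta=\exp(-2\pi i\tau)+504+\cdots,\qquad (j-1248)E_4^2/\Delta=\exp(-4\pi i\tau)+16632+\cdots$$
give holomorphic forms $\Psi_{252}$ and $\Psi_{8316}$ of the indicated weights. They vanish simply along the $v^\perp$ with $v$ of norm $-2$ and $-4$ respectively, and nowhere else.

For $v$ of negative norm, $\sigma_v$ denotes the reflection in $v$. It preserves $\tilde{\mathcal H}$ and fixes $v^\perp$ pointwise.

### Stars

Let $I\subset V$ be maximal isotropic and let $N\subset I$ be a hyperplane. Then $N^\perp/N$ is a hyperbolic plane. So $N$ lies in exactly one further maximal isotropic space $I_N$, and the anisotropic vectors of $N^\perp$ form one coset $S_N$ of $N$. This coset is called a *star*. We put $f_N=F_I-F_{I_N}$.

An anisotropic vector is not in $I=I^\perp$, so it is orthogonal to exactly one hyperplane of $I$. Hence, *for fixed $I$, the 63 stars $S_N$ partition the anisotropic vectors of $V$.*

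**3.1 Proposition.** *The divisor of $f_N$ is the reduced sum of the hyperplanes $r^\perp$, where $r$ is a root with class in $S_N$.*

*Proof.* The form $f_N$ is not zero, because the lift is injective. For such a root $r$, the reflection $\sigma_r\in\Gamma$ exchanges $I$ and $I_N$. It therefore changes the sign of $f_N$, and $f_N$ vanishes on $r^\perp$.

The product of the 63 forms $f_N$ with $N\subset I$ is thus divisible by $\Psi_{252}$. Since $63\cdot4=252$, the quotient is constant. So there are no further zeros. ∎

### The Enriques forms

The class of a vector of norm $-4$ is a non-zero isotropic vector of $V$.

**3.2 Proposition.** *Every non-zero isotropic $\beta\in V$ contains a vector $v$ of norm $-4$, and*
$$\Phi_\beta=G\circ\sigma_v-G$$
*is a form in $W$ which depends only on $\beta$. Its divisor is the reduced sum of the $v^\perp$ with $v\equiv\beta$ of norm $-4$. All differences $\Phi_\beta-\Phi_{\beta'}$ lie in $W_0$.*

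*Proof.* First take $\beta=e_1$, which contains $e_1-2f_1$. Define the isometry $h$ of $\Lambda\otimes\mathbb Q$ by $he_1=2e_1$, $hf_1=f_1/2$ and $h=1$ on $\Lambda_0$. It preserves $\tilde{\mathcal H}$, and homogeneity gives $(G\circ h)(Z)=16G(2Z)$. Let
$$M=\{w\in\Lambda;\ (w,e_1)\text{ even}\}.$$
Then $\Lambda=M+\mathbb Zf_1$ and $h^{-1}\Lambda=M+\mathbb Ze_1/2$.

Let $v=e_1+2y$ be any vector of norm $-4$ in the class $e_1$. The reflection $\sigma_v(w)=w+\frac12(w,v)v$ preserves $M$. The equation $-2=q(v)=2(e_1,y)+4q(y)$ shows that $(e_1,y)$ is odd. The number $k=(f_1,v)$ is odd as well. Hence
$$\sigma_vf_1=(f_1+ky)+ke_1/2\in M+\mathbb Ze_1/2 .$$
So $h\sigma_v$ maps $\Lambda$ into itself, and therefore $h\sigma_v\in\Gamma$. It follows that $G\circ\sigma_v=G\circ h$. Thus $G\circ\sigma_v-G=\Phi$ for every such $v$, and this form is non-zero.

By 1.1 a) the same holds for every $\beta$, with $\Phi_{g\beta}=\Phi_\beta\circ g^{-1}$ for $g\in\Gamma$. The group $\Gamma$ permutes the $F_I$, so it acts trivially on their span modulo $W_0$. With 2.3 this gives $\Phi_\beta-\Phi_{\beta'}\in W_0$.

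By its definition, $\Phi_\beta$ vanishes on each of the stated hyperplanes. So $\prod_\beta\Phi_\beta$ is divisible by $\Psi_{8316}$. Since $2079\cdot4=8316$, the quotient is constant. ∎

## 4. Relations

We recall the ring $\mathcal R_6/\mathcal I_6$ of [FS1]. Attach a variable $X_I$ to each maximal isotropic $I\subset V$. Then $\mathcal R_6$ is the ring generated by the differences $X_I-X_{I'}$.

Let $P\subset V$ be isotropic of dimension 4. The quadric of $P^\perp/P$ is $P^1\times P^1$ over $\mathbb F_2$. Its two rulings give the six maximal isotropic spaces containing $P$, which we call $I_1,I_3,I_5$ and $I_2,I_4,I_6$. Two spaces of the same parity meet in $P$, and two of different parity meet in dimension 5. Each isotropic vector of $P^\perp\setminus P$ lies in exactly one space of each parity.

The ideal $\mathcal I_6$ is generated, for all $P$, by
$$X_1+X_3+X_5-X_2-X_4-X_6\qquad\text{and}\qquad(X_1-X_2)(X_1-X_4)-(X_3-X_6)(X_5-X_6),$$
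with all renumberings within the two rulings.

**4.1 Proposition.** *The substitution $X_I\mapsto F_I$ induces a surjection $\mathcal R_6/\mathcal I_6\to\mathbb C[W_0]$.*

*Proof.* The linear relation already holds for the functions $\chi_I$.

Let $S_{ij}$ be the star of $I_i\cap I_j$. The anisotropic vectors of $P^\perp$ are partitioned by the stars of the three hyperplanes of $I_1$ containing $P$. The same is true for $I_6$. Removing the common star $S_{16}$, we obtain
$$S_{12}\sqcup S_{14}=S_{36}\sqcup S_{56}.$$
By 3.1 the two products in the quadratic relation have the same divisor, so they are proportional. Both have the value $15^2$ at a cusp $u\in(I_1\cap I_6)\setminus P$. Hence they are equal. ∎

## 5. Fibres over the boundary

Let $W_J\subset W_0$ be the subspace of forms which vanish on $\mathcal C$. For $x\in\mathcal H$ put $K_x=\Lambda\cap x^\perp$. This lattice is negative definite of rank at most 10. Only countably many $x$ have rank 10, since such an $x$ is determined by $K_x$.

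**5.1 Lemma.** *If all forms of $W_J$ vanish at $x\in\mathcal H$, then the image of $K_x$ in $V$ is $J^\perp$. In particular $K_x$ has rank 10.*

*Proof.* Let $\mathcal B$ be the set of isotropic vectors in $J^\perp\setminus J$. It spans $J^\perp$. Each $\beta\in\mathcal B$ contains a vector $v=a_1e_1+a_2e_2+r$ with $r\in E$ of norm $-4$. The equation of $v^\perp$ is $a_1+a_2\tau+(r,z)=0$. It can be solved for every $\tau$ and does not involve $t$. Hence $\Phi_\beta$ vanishes on $\mathcal C$.

The differences of these forms therefore lie in $W_J$. So all $\Phi_\beta$ with $\beta\in\mathcal B$ take the same value at a representative of $x$. We show that this value is zero.

Choose a maximal isotropic $I\supset J$. For each of the 15 hyperplanes $N\subset I$ containing $J$, the form $f_N$ lies in $W_J$ by 2.1. By 3.1, $K_x$ contains a root with class in $S_N$. These 15 stars lie in $J^\perp$, are disjoint, and are stable under translation by $J$. So we obtain 15 roots with distinct images in the 8-dimensional space $J^\perp/J$.

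Their scalar products cannot all be odd. Indeed, the Gram matrix of ten of them would then have square 1 mod 2, and so would have rank 10. Hence two of the roots, $r\ne\pm r'$, have even product. Since $K_x$ is definite, $(r,r')=0$. Then $r+r'\in K_x$ has norm $-4$, and its class lies in $\mathcal B$. So the common value is zero.

Now 3.2 shows that the image of $K_x$ contains $\mathcal B$, and hence $J^\perp$. Equality follows because $\dim J^\perp=10$. ∎

**5.2 Proposition.** *The forms of $W_0$ have no common zero on $X$. Let*
$$\phi:X\longrightarrow Y=\operatorname{proj}\mathbb C[W_0]$$
*be the resulting map. For all but countably many $p\in\mathcal C$, the fibre $\phi^{-1}(\phi(p))$ consists of $p$ alone.*

*Proof.* There is no common zero on the boundary, by 2.1. If $x\in\mathcal H$ is a common zero, so is $g^{-1}x$ for every $g\in\Gamma$. By 5.1 the image of $K_x$ equals $(gJ)^\perp$ for every $g$. This is impossible, since $\Gamma$ does not preserve $J$.

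A point whose image lies in $\phi(\mathcal C)$ is a common zero of $W_J$. Moreover $\phi$ is injective on $\overline{\mathcal C}$, by 2.1. So it suffices to show that $W_J$ has only countably many common zeros outside $\overline{\mathcal C}$. In the interior this follows from 5.1.

Let $g\mathcal C\ne\mathcal C$ be another boundary curve. By (1) there is a vector $u\in gJ\setminus J$. Take a maximal isotropic $I\ni u$. At least eight hyperplanes $N\subset I$ contain $I\cap J$ and miss $u$. Choose one which is not of the form $I\cap w^\perp$ with $w\in J$.

Every $w\in I_N\setminus N$ satisfies $I\cap w^\perp=N$. Therefore $I_N\cap J=N\cap J=I\cap J$. So $\chi_I-\chi_{I_N}$ vanishes on $J$, but not at $u$. By 2.1, the form $f_N$ lies in $W_J$ and does not vanish identically on $g\mathcal C$. It has only finitely many zeros on $g\overline{\mathcal C}$. ∎

Since $W_0$ has no common zero, Hilbert's Nullstellensatz shows that $A$ is a finite module over $\mathbb C[W_0]$. In particular $\phi$ is finite.

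## 6. The map to projective space

We use the following classical theorem [BL, §4.8]. *The $2^g$ second order theta functions of an indecomposable principally polarized abelian variety of dimension $g$ have no common zero, and they embed its quotient by $\pm1$ into $P^{2^g-1}$.*

**6.1 Lemma.** *Assume that $\tau$ is not imaginary quadratic. Then $z\mapsto(\theta_\mu(\tau,z))_\mu$ defines a holomorphic map*
$$\mathcal A_\tau=(E\otimes\mathbb C)/(2E+2\tau E)\longrightarrow P^{255}.$$
*Its fibres are the sets $\{z,-z\}$, and it is an immersion outside the 2-torsion points.*

*Proof.* Choose a basis of $E$ with Gram matrix $-T$, and put $w=-Tz/2$. Since $T$ is unimodular, this identifies $\mathcal A_\tau$ with $\mathbb C^8/(\mathbb Z^8+\tau T\mathbb Z^8)$. In these coordinates
$$\theta_\mu(\tau,z)=\vartheta\begin{bmatrix}\mu/2\\0\end{bmatrix}(2\tau T,2w).$$
These are the second order theta functions for the period matrix $\tau T$.

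The assumption on $\tau$ gives $\operatorname{End}(\mathcal A_\tau)=\operatorname{End}(E)$. The Hermitian form of the polarization is a multiple of $(z,\bar z')$. So the projection onto a polarized factor would be an orthogonal projection of the lattice $E$ onto a summand. As $E_8$ is indecomposable, so is $\mathcal A_\tau$. ∎

**6.2 Proposition.** *The map $\phi$ is birational.*

*Proof.* Choose $\tau_0$, not imaginary quadratic, such that $p=p(\tau_0)$ is alone in its fibre. This is possible by 5.2. Choose $z_0$ which is not 2-torsion in $\mathcal A_{\tau_0}$, and put $\xi_0=(\tau_0,z_0,0)\in\mathcal D$. By 2.2 and 6.1,
$$\psi=(\Theta_\mu/t)_\mu$$
is a holomorphic map to $P^{255}$ near every point $(\tau_0,z,0)$. On $t=0$ it is given by the $\theta_\mu$.

*The pair $(\phi\circ\rho,\psi)$ is an immersion at $\xi_0$.* Let $(\dot\tau,\dot z,\dot t)$ be in the kernel of its differential, and take $F\in W_0$ with $F(\xi_0)\ne0$. The derivative of $\Theta_\mu/F$ in this direction is $\theta_\mu(\tau_0,z_0)\,\dot t/F(\xi_0)$. Some $\theta_\mu(\tau_0,z_0)$ is non-zero, so $\dot t=0$. On $t=0$ the map $\phi\circ\rho$ depends only on $\tau$, and it is immersive in $\tau$ by 2.1. So $\dot\tau=0$. Finally 6.1 gives $\dot z=0$. In particular the pair is injective near $\xi_0$.

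Suppose that $\deg\phi\ge2$. Then every point of a dense Zariski open subset of $\mathcal H/\Gamma[2]$ shares its image with another interior point. Choose $\xi_n\to\xi_0$ in $\mathcal D$ such that $x_n=\rho(\xi_n)$ lies in this subset. Choose interior points $x_n'\ne x_n$ with $\phi(x_n')=\phi(x_n)$.

Every accumulation point of the $x_n'$ has image $\phi(p)$, and so equals $p$. Since $X$ is compact, $x_n'\to p$. By (T), after passing to a subsequence,
$$x_n'=\rho(\xi_n'),\qquad \xi_n'\longrightarrow(\tau_0,z_0',0).$$

The $\Theta_\mu$ belong to $W_0$. So $\phi(x_n')=\phi(x_n)$ implies $\psi(\xi_n')=\psi(\xi_n)$ for large $n$. In the limit, 6.1 gives $z_0'=\pm z_0$ in $\mathcal A_{\tau_0}$. We apply one fixed product of the transformations (2) to all $\xi_n'$. This does not change the $x_n'$, and we may then assume $\xi_n'\to\xi_0$.

Now $\xi_n$ and $\xi_n'$ both tend to $\xi_0$, and they have the same image under $(\phi\circ\rho,\psi)$. Hence $\xi_n=\xi_n'$ for large $n$. This contradicts $x_n\ne x_n'$. ∎

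**6.3 Theorem.** *Let $B=\mathbb C[W]$ be the ring generated by the 715-dimensional space of additive lifts.*

*a) The map*
$$\overline{\mathcal H/\Gamma[2]}\longrightarrow\operatorname{proj}B$$
*is everywhere regular, finite and birational.*

*b) The ring $A$ of modular forms for $\Gamma[2]$ of weight divisible by 4 is the normalization of $B$.*

*c) Both statements remain true with $\mathbb C[W_0]$ in place of $B$.*

*d) The substitution $X_I\mapsto F_I$ defines a finite map*
$$\overline{\mathcal H/\Gamma[2]}\longrightarrow\operatorname{proj}(\mathcal R_6/\mathcal I_6),$$
*which is birational onto its image.*

*Proof.* We have $\mathbb C[W_0]\subset B\subset A$, and $A$ is finite over the smallest of these rings. So the maps in a) and c) are regular and finite.

By 6.2, every rational function on $X$ is a quotient of two homogeneous elements of $\mathbb C[W_0]$ of equal weight. This gives birationality for both rings. The fraction field of $A$ is generated by these functions and one non-zero element of $W_0$. Hence all three rings have the same fraction field. Since $A$ is normal, it is the normalization of the other two.

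Finally, 4.1 makes $Y$ a closed subscheme of $\operatorname{proj}(\mathcal R_6/\mathcal I_6)$. This proves d). ∎

## 7. Final remarks

Part c) shows that the invariant form $G$ is not needed for the normalization theorem. It does not decide the finer question, raised in [FS1], whether $W$ and $W_0$ generate the same space in weight 8.

Readers comparing with the arXiv version of [FS1] will meet two differences.

- The value at a cusp is printed there as a multiple of $C(0)-15C(u)$, whereas (3) has $C(0)+15C(u)$. The plus sign is the one for which the invariant lift has a multiple of $E_4$ as its boundary function. On $W_0$ the two formulas differ only by an overall sign.
- The involution $1_{U\oplus U}\oplus(-1_E)\in\Gamma[2]$ fixes the standard $A_2$-point. So $\mathcal H\to X$ is not locally biholomorphic there, as the argument in Sections 9 and 10 of that version requires. In the proof above, this same involution is the $-1$ of the Kummer variety.

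## References

[AF] Allcock, D., Freitag, E.: *Cubic surfaces and Borcherds products*, Comment. Math. Helv. **77**, 270–296 (2002)

[BB] Baily, W.L., Borel, A.: *Compactification of arithmetic quotients of bounded symmetric domains*, Ann. of Math. **84**, 442–528 (1966)

[Bi] Bieker, P.: *Invariants for the Weil representation and modular units for orthogonal groups of signature (2,2)*, arXiv:2108.08107

[BL] Birkenhake, C., Lange, H.: *Complex abelian varieties*, 2nd edition, Grundlehren **302**, Springer (2004)

[Bo1] Borcherds, R.: *Automorphic forms with singularities on Grassmannians*, Invent. Math. **132**, 491–562 (1998)

[Bo2] Borcherds, R.: *The moduli space of Enriques surfaces and the fake monster Lie superalgebra*, Topology **35**, 699–710 (1996)

[CS] Conway, J.H., Sloane, N.J.A.: *Sphere packings, lattices and groups*, Grundlehren **290**, Springer (1988)

[FS1] Freitag, E., Salvati Manni, R.: *Modular forms for the even unimodular lattice of signature (2,10)*, arXiv:math/0511433; J. Algebraic Geom. **16** (2007)

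[FS2] Freitag, E., Salvati Manni, R.: *Octavic theta series*, arXiv:1408.4537

[vG] van Geemen, B.: *Siegel modular forms vanishing on the moduli space of curves*, Invent. Math. **78**, 329–349 (1984)

[Gr] Gritsenko, V.: *Reflective modular forms in algebraic geometry*, arXiv:1005.3753

[Ig] Igusa, J.: *On the graded ring of theta-constants*, Amer. J. Math. **86**, 219–246 (1964)

[Kh] Koehler, B.: *Pointwise properties of Fourier-Jacobi-forms*, arXiv:2107.03676

[Ko] Kondo, S.: *The moduli space of Enriques surfaces and Borcherds products*, J. Algebraic Geom. **11**, 601–627 (2002)
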